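\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\def\C{\mathbf{C}} \def\D{\mathbf{D}} \def\E{\mathbf{E}} \def\F{\mathbf{F}}
\def\G{\mathbf{G}} \def\H{\mathbf{H}} \def\I{\mathbf{I}} \def\J{\mathbf{J}}
\def\O{\mathbf{O}} \def\P{\mathbf{P}} \def\Q{\mathbf{Q}} \def\R{\mathbf{R}}
\def\S{\mathbf{S}} \def\T{\mathbf{T}} \def\U{\mathbf{U}} \def\W{\mathbf{W}}
\def\X{\mathbf{X}} \def\Y{\mathbf{Y}} \def\Z{\mathbf{Z}} \def\A{\mathbf{A}}
\def\B{\mathbf{B}} \def\e{\mathbf{e}} \def\f{\mathbf{f}} \def\h{\mathbf{h}}
\def\u{\mathbf{u}} \def\v{\mathbf{v}} \def\y{\mathbf{y}}
\def\Ebb{\mathbb{E}} \def\Pbb{\mathbb{P}} \def\Hcal{\mathcal{H}}
\def\Vcal{\mathcal{V}} \def\Lcal{\mathcal{L}} \def\Ncal{\mathcal{N}}
\def\xib{\boldsymbol{\xi}} \def\zeb{\boldsymbol{\zeta}}
\def\Deb{\boldsymbol{\Delta}} \def\Sib{\boldsymbol{\Sigma}}
\def\Gab{\boldsymbol{\Gamma}} \def\Xib{\boldsymbol{\Xi}} \def\Pib{\boldsymbol{\Pi}}
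\def\irm{\mathrm{i}}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{On the largest eigenvalue test for spectral coherence matrices: a Gumbel limit in the high-dimensional regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rosuel, Vallet, Loubaton and Mestre proposed to detect a low-rank signal in spatially uncorrelated Gaussian noise by maximizing the largest eigenvalue of the sample spectral coherence matrix over all Fourier frequencies. This paper determines the limiting distribution of their statistic when the dimension $M$ is proportional to the smoothing span $B$. If $N$ is the sample size, the largest eigenvalue is shown to lie within $B^{-1}+(B/N)^2$ of that of a sliding-window Wishart matrix, up to arbitrarily small powers of $N$. This is the square of the best error previously available. The maximum of the Wishart process is then proved to have an explicit Gumbel limit. The statistic inherits this limit when $B\le N^{\alpha}$ with $\alpha<3/4$, and the exponent $3/4$ cannot be increased. A prewhitened version has the same limit for every $\alpha<1$. The resulting tests have a prescribed asymptotic level and are consistent above the spiked model threshold. Below that threshold, and for $\alpha<3/4$, the power of the original statistic tends to the level.
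\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{eciding} whether a weak signal reaches a large array of uncalibrated sensors amounts to testing
\[
\Hcal_0:\ \y_j=\v_j \qquad\text{against}\qquad \Hcal_1:\ \y_j=\u_j+\v_j\qquad(j\in\mathbb Z).
\]
Here the $M$ components of the noise $\v$ are independent time series with unknown spectra, and the signal $\u$ is generated by $K$ sources. Let $B$ be an even integer, $n=B+1$ and $\nu_b=\nu+b/N$. From $\y_0,\dots,\y_{N-1}$ one forms
\begin{equation}\label{eq:Shat}
\xib_{\y}(\nu)=\frac1{\sqrt N}\sum_{j=0}^{N-1}\y_je^{-2\irm\pi j\nu},\qquad
\hat\S(\nu)=\frac1n\sum_{|b|\le B/2}\xib_{\y}(\nu_b)\xib_{\y}(\nu_b)^*,
\end{equation}
and the sample spectral coherence matrix (SCM) $\hat\C=\dg(\hat\S)^{-1/2}\hat\S\dg(\hat\S)^{-1/2}$. Rosuel, Vallet, Loubaton and Mestre \cite{RVLM} introduced the statistic
\begin{equation}\label{eq:stat}
\Lambda_N=\max_{\nu\in\Vcal_N}\lambda_1(\hat\C(\nu)),\qquad \Vcal_N=\{0,1/N,\dots,(N-1)/N\}.
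\end{equation}
Their main result \cite[Th.~3]{RVLM} says that, if $M/B\to c\in(0,1)$, the SCM is within $o(1)$ of a spiked Wishart matrix. They deduced that comparing $\Lambda_N$ with $(1+\sqrt c)^2+\epsilon$ is a consistent test when a signal-to-noise ratio (SNR) exceeds $\sqrt c$ and $\epsilon$ is small enough.

\subsection{First vs second order behaviour}

A first order result does not indicate which $\epsilon$ gives a prescribed false alarm probability, and the thresholds in \cite{RVLM} are set by simulation. Two difficulties stand in the way of a limiting distribution. First, the largest eigenvalue fluctuates on the scale $B^{-2/3}$, whereas the best known approximation error, due to Loubaton and Rosuel \cite{LR} under $\Hcal_0$, is $B^{-1/2}+B/N$. Second, \eqref{eq:stat} is a maximum over strongly dependent matrices, since consecutive windows share $B$ of their $B+1$ frequencies.

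We resolve both difficulties. Theorem~\ref{th:norm} gives a rate in \cite[Th.~3]{RVLM}, under weaker conditions on the spectra and for every $c>0$. Theorem~\ref{th:edge} reduces the error to $B^{-1}+(B/N)^2$ for the largest eigenvalue, with one coupling valid at all frequencies. Theorem~\ref{th:wishart} is a Gumbel limit for sliding-window Wishart matrices. Our main result, Theorem~\ref{th:main}, gives the law of $\Lambda_N$, shows that this law breaks down beyond $B=N^{3/4}$, and restores it by prewhitening.

\subsection{Related works}

In the present regime, limiting distributions are known for two other functionals of the SCM, both evaluated on disjoint frequency windows. They are the largest off-diagonal entry \cite{LRV22} and the linear spectral statistics \cite{LRV25}. The global spectrum of $\hat\S$ is studied in \cite{Deitmar}. We know of no earlier fluctuation result for $\lambda_1(\hat\C(\nu))$, even at one frequency. For correlation matrices of i.i.d.\ data, the Tracy--Widom law was proved in \cite{BPZ,PY}.

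Largest eigenvalues over sliding windows are used in change-point detection, where approximations of the false alarm rate have been proposed \cite{XXM}. Among related processes, the first order growth of the maxima of the Airy processes is known \cite{BB}, and Chen and Pu \cite{CP} obtained a Gumbel limit for Airy$_1$ from Fredholm determinant formulas. We use a martingale argument instead. We borrow Bartlett's factorization, which \cite{LRV25} applies to the SCM, the use of sojourn times \cite{Berman}, and the Chen--Stein method \cite{AGG}. Diagonalizing a conditional expectation with orthogonal polynomials, as in Lemma~\ref{lem:spec}, is also a classical device.

Section~\ref{sec:model} states the assumptions and Section~\ref{sec:informal} describes the threshold. Section~\ref{sec:approx} contains the approximation results and Section~\ref{sec:test} the limit theorems. The longer proofs are in the appendices.

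\textit{Notations.} $\|\cdot\|$ is the spectral or Euclidean norm, $\|\cdot\|_F$ the Frobenius norm and $\|\cdot\|_r$ the $L^r$ norm of a random variable. Eigenvalues are in decreasing order, $\dg(\A)$ is the diagonal part of $\A$, and $\A_m$ is the $m$-th row of a data matrix $\A$. The constant $C$ may change from line to line. An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(N^{-D})$ for every $D$. We write $a\prec b$, or $a=O_\prec(b)$, if for every $\epsilon>0$ we have $|a|\le N^\epsilon b$ w.o.p. Such bounds are uniform in all indices, so they survive maxima over $\Vcal_N$. Gaussian variables are centered and circular complex.

\section{Model and assumptions}\label{sec:model}

The components of $\v$ are independent stationary Gaussian series with spectral densities $s_1,\dots,s_M$, and $\S_{\v}=\mathrm{diag}(s_m)$. The signal $\u$ is independent of $\v$. It is the output of a filter with $M\times K$ transfer function $\H(\nu)$, driven by a standard Gaussian white noise $\boldsymbol\epsilon$. Hypothesis $\Hcal_0$ is the case $\H=0$. We set
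\[
\S_{\y}=\S_{\v}+\H\H^*,\qquad \C_{\y}=\dg(\S_{\y})^{-1/2}\S_{\y}\dg(\S_{\y})^{-1/2},\qquad
\gamma(\nu)=\|\S_{\v}(\nu)^{-1/2}\H(\nu)\|^2 .
\]

\begin{assumption}\label{as:spec}
$K$ is fixed. Uniformly in $M,m,\nu,\nu'$, the $1$-periodic functions $s_m$ and $\H$ satisfy $C^{-1}\le s_m\le C$, $\|\H\|\le C$ and
$|s_m(\nu)-s_m(\nu')|+\|\H(\nu)-\H(\nu')\|\le C|\nu-\nu'|$.
\end{assumption}

This follows from Assumptions 1--3 of \cite{RVLM}. Their condition that the rows $\h^m$ of $\H$ tend to zero is not required.

\begin{assumption}\label{as:regime}
$c_N=M/n\to c\in(0,\infty)$, and $N^{\alpha_0}\le B\le N^{\alpha}$ for some $0<\alpha_0\le\alpha<1$.
\end{assumption}

The lower bound makes explicit the polynomial growth which \cite{RVLM} writes as $M=\mathcal O(N^\alpha)$.

To cover prewhitening, we allow the $m$-th entry of $\xib_{\y}(\nu_b)$ in \eqref{eq:Shat} to be multiplied by a weight $w_m(\nu_b)$.

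\begin{assumption}\label{as:w}
The weights are deterministic and lie in $[C^{-1},C]$. With $a_m=w_m\sqrt{s_m}$, the quantity
\[
\delta_N=\max_m\max_{\nu\in\Vcal_N}\max_{|b|\le B/2}|a_m(\nu_b)-a_m(\nu)|
\]
is $O(N^{-\epsilon_0})$ for some $\epsilon_0>0$.
\end{assumption}

The estimator of \cite{RVLM} corresponds to $w_m=1$, for which $\delta_N=O(B/N)$.

\section{Informal presentation of the threshold}\label{sec:informal}

Define
\[
\lambda_N^+=(1+\sqrt{c_N})^2,\quad
\sigma_N=\frac{(1+\sqrt{c_N})(1+c_N^{-1/2})^{1/3}}{n^{2/3}},\quad
T_N=\frac{N}{n^{2/3}(1+c_N^{-1/2})^{2/3}},\quad
x_N=\Big(\frac34\log T_N\Big)^{2/3}.
\]
For $t\in\mathbb R$, our threshold is
\begin{equation}\label{eq:thr}
\ell_N(t)=\lambda_N^++\sigma_N\Big(x_N+\frac{t-\log(4\pi\sqrt{x_N})}{2\sqrt{x_N}}\Big).
\end{equation}
It depends only on $(M,B,N)$, and it can be understood as follows.

Moving to the next Fourier frequency exchanges one term in \eqref{eq:Shat}. This moves the largest eigenvalue by about $1/n$, so about $n^{2/3}$ steps are needed to move it by $\sigma_N$. The effective number of trials is therefore $T_N$, which is much larger than the number $N/n$ of disjoint windows. Near a high level $\lambda_N^++\sigma_Nx$, the eigenvalue behaves like a random walk with negative drift. The expected number of separate excursions above that level turns out to be $T_Ne^{-\frac43x^{3/2}}/(4\pi\sqrt x)$. Formula \eqref{eq:thr} makes this number tend to $e^{-t}$.

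\section{Approximation results for $\hat\C(\nu)$}\label{sec:approx}

\subsection{Spectral norm}

\begin{theorem}\label{th:norm}
Under Assumptions \ref{as:spec}--\ref{as:w}, there are $M\times n$ matrices $\Z(\nu)$ with i.i.d.\ $\Ncal_{\mathbb C}(0,1/n)$ entries such that
\[
\max_{\nu\in\Vcal_N}\big\|\hat\C(\nu)-\C_{\y}(\nu)^{1/2}\Z(\nu)\Z(\nu)^*\C_{\y}(\nu)^{1/2}\big\|\prec B^{-1/2}+\frac BN+\delta_N .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:norm}.
\end{IEEEproof}

The scale matrix in \cite[Th.~3]{RVLM} is $\Xib=\S_{\v}^{-1/2}\S_{\y}\S_{\v}^{-1/2}$. Since $\|\C_{\y}-\Xib\|\le C\max_m\|\h^m\|^2$, that theorem follows by the Borel--Cantelli lemma. Under $\Hcal_0$, the above rate is that of \cite{LR}.

\subsection{Largest eigenvalue}

We call the signal \emph{subcritical} if $\limsup_{N}\max_{\nu\in\Vcal_N}\gamma(\nu)<\sqrt c$. This includes $\Hcal_0$. Given i.i.d.\ $\Ncal_{\mathbb C^M}(0,\I)$ vectors $(\zeb(\nu))_{\nu\in\Vcal_N}$, with frequencies taken modulo $1$, set
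\begin{equation}\label{eq:W}
\W(\nu)=\frac1n\sum_{|b|\le B/2}\zeb(\nu_b)\zeb(\nu_b)^*.
\end{equation}

\begin{theorem}\label{th:edge}
Under Assumptions \ref{as:spec}--\ref{as:w}, if the signal is subcritical, the vectors $\zeb(\nu)$ can be chosen so that
\[
\max_{\nu\in\Vcal_N}\big|\lambda_1(\hat\C(\nu))-\lambda_1(\W(\nu))\big|\prec\frac1B+\delta_N^2 .
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:edge}.
\end{IEEEproof}

\begin{remark}
If $w_m=1$ and $\alpha<3/4$, this error is negligible compared with $\sigma_N$. By \cite{Joh}, $(\lambda_1(\hat\C(\nu))-\lambda_N^+)/\sigma_N$ then has the complex Tracy--Widom limit along any deterministic sequence $\nu\in\Vcal_N$.
\end{remark}

\section{A test with prescribed asymptotic level}\label{sec:test}

We first state the limit theorem for the Wishart process.

\begin{theorem}\label{th:wishart}
Under Assumption \ref{as:regime}, for every $t\in\mathbb R$,
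\[
\Pbb\Big(\max_{\nu\in\Vcal_N}\lambda_1(\W(\nu))\le\ell_N(t)\Big)\longrightarrow\exp(-e^{-t}).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:wishart}.
\end{IEEEproof}

We next define the prewhitened statistic. Let $L=\lceil N/\log N\rceil$ and suppose that the record is $\y_{-2L},\dots,\y_{N-1}$, so that a vanishing fraction of it is set aside. Let $\hat s_m(\nu)$ be the $m$-th diagonal entry of \eqref{eq:Shat}, computed from the $L$ \emph{pilot} samples $\y_{-2L},\dots,\y_{-L-1}$ with span $2\lceil L^{2/3}\rceil$. We denote by $\tilde\Lambda_N$ the statistic \eqref{eq:stat} computed from $\y_0,\dots,\y_{N-1}$ with weights $w_m=\hat s_m^{-1/2}$. From now on, $\Lambda_N$ is the unweighted statistic.

\begin{theorem}\label{th:main}
Let Assumptions \ref{as:spec} and \ref{as:regime} hold, and let $t\in\mathbb R$.
\begin{enumerate}
\item[(a)] If $\alpha<3/4$ and the signal is subcritical, in particular under $\Hcal_0$, then
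$\Pbb(\Lambda_N\le\ell_N(t))\to\exp(-e^{-t})$.
\item[(b)] Let $\alpha_0>3/4$, and let all $s_m$ equal a fixed non-constant $\mathcal C^1$ function. Under $\Hcal_0$, there is $c_1>0$ with
$\Pbb(\Lambda_N\ge\lambda_N^++c_1(B/N)^2)\to1$. Consequently $\Pbb(\Lambda_N\le\ell_N(t))\to0$.
\item[(c)] For every $\alpha<1$, under $\Hcal_0$,
$\Pbb(\tilde\Lambda_N\le\ell_N(t))\to\exp(-e^{-t})$.
\item[(d)] For every $\alpha<1$, if $\liminf_N\max_{\nu\in\Vcal_N}\lambda_1(\C_{\y}(\nu))>1+\sqrt c$, then both $\Lambda_N$ and $\tilde\Lambda_N$ exceed $\ell_N(t)$ with probability tending to one.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
We have $\ell_N(t+s)-\ell_N(t)=s\sigma_N/(2\sqrt{x_N})$, which is of order $sB^{-2/3}(\log N)^{-1/3}$. For $\alpha<3/4$, the error $B^{-1}+(B/N)^2$ of Theorem~\ref{th:edge} is smaller than $B^{-2/3}$ by a power of $N$. Hence (a) follows from Theorem~\ref{th:wishart}. Parts (b)--(d) are proved in Appendix~\ref{app:main}.
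\end{IEEEproof}

Part (b) applies to autoregressive noise of order one, as used in the simulations of \cite{RVLM}. It also shows that the term $\delta_N^2$ in Theorem~\ref{th:edge} cannot be improved in general.

\begin{corollary}
Let $P_{\rm fa}\in(0,1)$ and $t=-\log(-\log(1-P_{\rm fa}))$. Suppose, as in \cite{RVLM}, that $\max_{m,\nu}\|\h^m(\nu)\|\to0$ and $\max_{\nu\in\Vcal_N}\gamma(\nu)\to\gamma_\infty$. Under Assumptions \ref{as:spec} and \ref{as:regime} with $\alpha<3/4$, the test rejecting when $\Lambda_N>\ell_N(t)$ has asymptotic level $P_{\rm fa}$. Its power tends to $1$ if $\gamma_\infty>\sqrt c$, and to $P_{\rm fa}$ if $\gamma_\infty<\sqrt c$. For every $\alpha<1$, the test based on $\tilde\Lambda_N$ has asymptotic level $P_{\rm fa}$, and its power tends to $1$ if $\gamma_\infty>\sqrt c$.
\end{corollary}
\begin{IEEEproof}
Here $\lambda_1(\C_{\y}(\nu))=1+\gamma(\nu)+o(1)$ uniformly in $\nu$, so Theorem~\ref{th:main} applies.
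\end{IEEEproof}

\section{Conclusion}

We have obtained the null distribution of the largest eigenvalue test of \cite{RVLM}, with the maximum taken over all Fourier frequencies. The limit is free of the noise spectra for $B\le N^\alpha$ with $\alpha<3/4$, and in general not for larger exponents. Prewhitening extends it to every $\alpha<1$. We have not treated the boundary cases $B=N^{3/4+o(1)}$ for the unweighted statistic and $\gamma_\infty=\sqrt c$, nor non-Gaussian data. We give no rate of convergence to the Gumbel law, and make no claim about its accuracy at small dimensions.

\begin{thebibliography}{99}
\bibitem{RVLM} A. Rosuel, P. Vallet, P. Loubaton and X. Mestre, ``On the detection of low-rank signal in the presence of spatially uncorrelated noise: a frequency domain approach,'' arXiv:2106.12815.
\bibitem{LR} P. Loubaton and A. Rosuel, ``Properties of linear spectral statistics of frequency-smoothed estimated spectral coherence matrix of high-dimensional Gaussian time series,'' \emph{Electron. J. Stat.}, vol. 15, 2021.
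\bibitem{LRV22} P. Loubaton, A. Rosuel and P. Vallet, ``On the asymptotic distribution of the maximum sample spectral coherence of Gaussian time series in the high dimensional regime,'' arXiv:2107.02891.
\bibitem{LRV25} P. Loubaton, A. Rosuel and P. Vallet, ``Correlation tests and sample spectral coherence matrix in the high-dimensional regime,'' arXiv:2501.04371.
\bibitem{Deitmar} B. Deitmar, ``Marchenko-Pastur laws for Daniell smoothed periodograms,'' arXiv:2408.14618.
\bibitem{BPZ} Z. Bao, G. Pan and W. Zhou, ``Tracy-Widom law for the extreme eigenvalues of sample correlation matrices,'' \emph{Electron. J. Probab.}, vol. 17, 2012.
\bibitem{PY} N. Pillai and J. Yin, ``Edge universality of correlation matrices,'' \emph{Ann. Statist.}, vol. 40, 2012.
\bibitem{XXM} L. Xie, Y. Xie and G. Moustakides, ``Sequential subspace change-point detection,'' arXiv:1811.03936.
\bibitem{BB} R. Basu and S. Bhattacharjee, ``Limit theorems for extrema of Airy processes,'' arXiv:2406.11826.
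\bibitem{CP} L. Chen and F. Pu, ``Gumbel fluctuations of the maximum of the Airy$_1$ process,'' arXiv:2611.23658.
\bibitem{Berman} S. Berman, \emph{Sojourns and Extremes of Stochastic Processes}. Wadsworth, 1992.
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, ``Two moments suffice for Poisson approximations: the Chen-Stein method,'' \emph{Ann. Probab.}, vol. 17, 1989.
\bibitem{Joh} K. Johansson, ``Shape fluctuations and random matrices,'' \emph{Comm. Math. Phys.}, vol. 209, 2000.
\bibitem{MM} E. Meckes and M. Meckes, ``Spectral measures of powers of random matrices,'' \emph{Electron. Commun. Probab.}, vol. 18, 2013.
\bibitem{Ad} R. Adamczak, ``A note on the Hanson-Wright inequality for random vectors with dependencies,'' \emph{Electron. Commun. Probab.}, vol. 20, 2015.
\bibitem{BEKYY} A. Bloemendal, L. Erd\H os, A. Knowles, H.-T. Yau and J. Yin, ``Isotropic local laws for sample covariance and generalized Wigner matrices,'' \emph{Electron. J. Probab.}, vol. 19, 2014.
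\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e, ``Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices,'' \emph{Ann. Probab.}, vol. 33, 2005.
\bibitem{Mac} I. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. Oxford, 1995.
\bibitem{BS} J. Baik and J. Silverstein, ``Eigenvalues of large sample covariance matrices of spiked population models,'' \emph{J. Multivariate Anal.}, vol. 97, 2006.
\end{thebibliography}

\appendices

\section{Useful results}

We use the following standard consequence of a net argument. If the entries of an $M\times n$ matrix form a Gaussian vector whose covariance has norm at most $a^2/n$, then the matrix has norm at most $Ca$ w.o.p.

The next lemma follows from the logarithmic Sobolev inequality for the unitary group \cite{MM} and, for (ii), from \cite{Ad}.

\begin{lemma}\label{lem:haar}
Let $\O$ be a Haar unitary matrix of size $d$.
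\begin{enumerate}
\item[(i)] For smooth $f$ and $r\ge2$, $\|f(\O)-\Ebb f(\O)\|_r\le C_rd^{-1/2}\|\,|\nabla f(\O)|\,\|_r$, the gradient being taken for the Frobenius metric.
\item[(ii)] If $f(\O)=\mathrm{vec}(\O)^*\mathcal Q\,\mathrm{vec}(\O)$ and $l\ge1$, then $|f-\Ebb f|\le C(\sqrt l\|\mathcal Q\|_F+l\|\mathcal Q\|)/d$ with probability at least $1-4e^{-l}$.
\end{enumerate}
\end{lemma}

In particular, by (i), a linear form in $\O$ is $O_\prec(d^{-1/2})$ times the Euclidean norm of its coefficients when $d\asymp n$.

\begin{lemma}[{\cite[Th.~2.10]{BEKYY}}]\label{lem:rig}
Let $\lambda_i^{\rm cl}$ be the point above which the Marchenko--Pastur law of parameter $c_N$ has mass $i/M$. For fixed $\omega>0$ and $i\le(1-\omega)\min(M,n)$, we have $\lambda_i(\W(\nu))-\lambda_i^{\rm cl}\prec i^{-1/3}n^{-2/3}$.
\end{lemma}

Let $d_N(\omega)=N^{-1/2}\sum_{j=0}^{N-1}e^{2\irm\pi j\omega}$. The functions $d_N(\cdot-\nu-k/N)$, $0\le k<N$, are orthonormal on the circle. Moreover
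\begin{equation}\label{eq:fejer}
|d_N(\omega)|^2\le\min\big(N,1/(4N\omega^2)\big)\qquad(|\omega|\le1/2).
\end{equation}

\begin{lemma}\label{lem:cov}
For every real $\nu$, the covariance $\Gab$ of the stacked vector $(\xib_{\y}(\nu_b))_{|b|\le B/2}$ satisfies $\|\Gab-\I_n\otimes\S_{\y}(\nu)\|\le C(n/N)\log N$.
\end{lemma}
\begin{IEEEproof}
For a unit vector $\e=(\e_b)_b$, set $\f(\omega)=\sum_b\overline{d_N(\omega-\nu_b)}\e_b$. Then $\int\|\f\|^2=1$, and the quadratic form of the difference at $\e$ is $\int\f^*(\S_{\y}(\omega)-\S_{\y}(\nu))\f\,d\omega$. The region $|\omega-\nu|\le n/N$ contributes $O(n/N)$. Elsewhere, \eqref{eq:fejer} gives $\|\f(\omega)\|^2\le Cn/(N|\omega-\nu|^2)$, and $\S_{\y}$ is Lipschitz.
\end{IEEEproof}

\section{Proof of Theorem \ref{th:norm}}\label{app:norm}

Let $\Y$ be the matrix whose columns are the weighted vectors $n^{-1/2}\xib_{\y}(\nu_b)$, with row $m$ divided by $w_m(\nu)[\S_{\y}(\nu)]_{mm}^{1/2}$. This scaling does not affect $\hat\C(\nu)$. Put $\varepsilon=n/N+\delta_N$, so that $w_m(\nu_b)/w_m(\nu)=1+O(\varepsilon)$. By Lemma~\ref{lem:cov}, the covariance $\Gab'$ of $\sqrt n\,\mathrm{vec}(\Y)$ is within $O_\prec(\varepsilon)$ of $\I_n\otimes\C_{\y}(\nu)$. Since $C^{-1}\I\le\C_{\y}\le C\I$, the same holds for the square roots.

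Define $\mathrm{vec}(\Z)=\Gab'^{-1/2}\mathrm{vec}(\Y)$. Then $\Y-\C_{\y}^{1/2}\Z$ is Gaussian, with covariance of norm $O_\prec(\varepsilon^2/n)$, so its norm is $O_\prec(\varepsilon)$. The diagonal entries of $\C_{\y}^{1/2}\Z\Z^*\C_{\y}^{1/2}$ are averages of $n$ independent standard exponential variables. Hence $\dg(\Y\Y^*)=\I+O_\prec(n^{-1/2}+\varepsilon)$, and the theorem follows.

\section{Proof of Theorem \ref{th:edge}}\label{app:edge}

The idea is to measure each perturbation relative to the resolvent of $\W(\nu)$ just above its largest eigenvalue, instead of in spectral norm.

\subsection{Decomposition of the data matrix}

Write $v_{m,j}=\int e^{2\irm\pi j\omega}\sqrt{s_m(\omega)}\,dZ_m(\omega)$, where the $dZ_m$ are independent Gaussian white noises. The variables $\zeta_m(\nu)=\int d_N(\omega-\nu)\,dZ_m(\omega)$, for $m\le M$ and $\nu\in\Vcal_N$, are i.i.d.\ standard Gaussian. They define $\zeb(\nu)$. The $m$-th entry of $\xib_{\v}(\nu)$ is $\sqrt{s_m(\nu)}(\zeta_m(\nu)+r_m(\nu))$, where
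\[
r_m(\nu)=\int d_N(\omega-\nu)\Big(\sqrt{s_m(\omega)/s_m(\nu)}-1\Big)dZ_m(\omega).
\]
By \eqref{eq:fejer},
\begin{equation}\label{eq:bartlett}
\Ebb|r_m(\nu)|^2\le C/N,\qquad|\Ebb\, r_m(\nu)\overline{\zeta_m(\nu)}|\le C(\log N)/N .
\end{equation}
In the same way, $\Ebb\|\xib_{\u}(\nu)-\H(\nu)\xib_{\boldsymbol\epsilon}(\nu)\|^2\le C/N$.

Fix $\nu\in\Vcal_N$, and write $\delta=\delta_N$ and $\rho=\delta+\sqrt{n/N}$. Let $a_m^\circ$ be the average over $b$ of $a_m(\nu_b)$, and let $q_{mb}=a_m(\nu_b)/a_m^\circ-1$. Then $|q_{mb}|\le C\delta$ and $\sum_bq_{mb}=0$. After dividing row $m$ by $a_m^\circ$, the weighted data matrix becomes
\[
\Y=\X+\Deb+\R+\Sib,\qquad X_{mb}=\frac{\zeta_m(\nu_b)}{\sqrt n},\quad\Delta_{mb}=q_{mb}X_{mb},\quad R_{mb}=\frac{(1+q_{mb})r_m(\nu_b)}{\sqrt n}.
\]
The signal part $\Sib$ has columns $n^{-1/2}\mathrm{diag}(1+q_{mb})_m\,\S_{\v}(\nu_b)^{-1/2}\xib_{\u}(\nu_b)$ and is independent of the noise. Thus
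\[
\Sib=\h\E+\Sib',\qquad\h=\S_{\v}(\nu)^{-1/2}\H(\nu),\qquad\E\E^*=\I_K+O_\prec(n^{-1/2}),\qquad\|\Sib'\|_F\prec\rho,
\]
where $\E$ has columns $n^{-1/2}\xib_{\boldsymbol\epsilon}(\nu_b)$. With $\D=\dg(\Y\Y^*)$, we have
\begin{equation}\label{eq:rayleigh}
\lambda_1(\hat\C(\nu))=\max_{\e\ne0}\frac{\e^*\Y\Y^*\e}{\e^*\D\e}.
\end{equation}

Write $\W=\X\X^*=\sum_i\lambda_i\u_i\u_i^*$. The matrix $\U=(\u_1,\dots,\u_M)$ can be taken Haar distributed and independent of the eigenvalues. We also realize $\X=\X_0\O$, where $\X_0$ is a copy of $\X$ and $\O$ is an independent Haar unitary matrix. Then $\W=\X_0\X_0^*$.

\subsection{Bilinear estimates}

Condition on $\X_0$, with $\|\X_0\|\le C$. Let $\e,\e'$ be unit vectors independent of $\O$, chosen as functions of $\W$ and its eigenvectors. For deterministic $n\times n$ matrices $\Q_m$, consider
\[
f(\O)=\sum_m\bar e_m(\X_0\O)_m\Q_m\O^*\X_0^*\e' .
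\]
The coefficient of $O_{ik}\bar O_{jl}$ is $(\X_0^*\e')_j\sum_m\bar e_m(\X_0)_{mi}(\Q_m)_{kl}$. Hence the matrix $\mathcal Q$ of this form satisfies $\|\mathcal Q\|_F\le C\max_m\|\Q_m\|_F$. Evaluating the form at two different matrices and using the Cauchy--Schwarz inequality in $m$ gives $\|\mathcal Q\|\le C\max_m\|\Q_m\|$. Finally, $|\Ebb f|\le C\max_m|\Tr\Q_m|/n$.

Take $\Q_m=\mathrm{diag}(q_{mb})_b$, which has zero trace. By Lemma~\ref{lem:haar}(ii), with probability at least $1-4e^{-l}$,
\begin{equation}\label{eq:bil1}
|\e^*\Deb\X^*\e'|\le C\delta\big(\sqrt{l/n}+l/n\big).
\end{equation}

Next, Gaussian regression gives $\R_m=\X_m\J_m+\R_m'$, where $\R'$ is independent of $\X$ and has independent rows. By \eqref{eq:bartlett}, the columns of $\J_m$ have norm $O(N^{-1/2})$, and $|\Tr\J_m|\le Cn(\log N)/N$. The entries of $\R'$ have variance $O(1/(nN))$. We claim that
\begin{equation}\label{eq:bil2}
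\|\e^*\R\|\prec\rho n^{-1/2},\qquad\e^*\R\X^*\e'\prec\rho/n .
\end{equation}
Each entry of $\sum_m\bar e_m\X_m\J_m$ is linear in $\O$, with coefficients of norm $O(N^{-1/2})$, so it is $O_\prec((nN)^{-1/2})$. The same bound holds for the Gaussian entries of $\e^*\R'$. This proves the first estimate. For the second, take $\Q_m=\J_m$ in $f$, and note that $\e^*\R'\O^*\X_0^*\e'$ is linear in $\O^*$.

The bounds \eqref{eq:bil2} also hold for $\Sib'$ in place of $\R$ when $\e=\u_i$ and $\e'=\u_j$. Indeed, $\u_i$ is uniform on the sphere and independent of $\Sib'$, so $\|\u_i^*\Sib'\|\prec n^{-1/2}\|\Sib'\|_F$. The second bound follows again by linearity in $\O^*$.

\subsection{Estimates relative to the resolvent}

Fix a small $\epsilon>0$ and set
\[
\eta=N^\epsilon(n^{-1}+\delta^2),\qquad z=\lambda_1+\eta,\qquad\G=(z\I-\W)^{-1},\qquad g_i=(z-\lambda_i)^{-1}.
\]
We call a matrix \emph{negligible} if its norm is $O_\prec(N^{-\epsilon'})$ for some $\epsilon'>0$. By Lemma~\ref{lem:rig}, w.o.p.\ $\lambda_1-\lambda_i\ge C^{-1}(i/n)^{2/3}$ for all $i\ge N^{\epsilon/2}$. Since $g_i\le1/\eta$, we obtain w.o.p.
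\begin{equation}\label{eq:g}
\sum_{i\le k}g_i\le Cn\big(N^{-\epsilon/2}+(k/n)^{1/3}\big),\qquad\text{and in particular}\qquad\Tr\G\le Cn,\quad g_k\le Cn/k .
\end{equation}

Put $\P=\Deb+\R+\Sib'$. We show that
\begin{equation}\label{eq:P}
\G^{1/2}\P\quad\text{and}\quad\G^{1/2}\P\X^*\G^{1/2}\quad\text{are negligible.}
\end{equation}
For $\R+\Sib'$, we compute Frobenius norms in the basis $(\u_i)$. By \eqref{eq:bil2} and \eqref{eq:g}, both are $O_\prec(\rho)$. Next, $\|\G^{1/2}\Deb\|\prec\delta/\sqrt\eta\le N^{-\epsilon/2}$.

For the remaining term, split the indices into dyadic intervals. Consider a block of $\U^*\Deb\X^*\U$, and let $l$ be the larger right endpoint of its two intervals. The two unit spheres have $1/4$-nets with at most $e^{Cl}$ points. Applying \eqref{eq:bil1} with $Cl+\log^2N$ in place of $l$ shows that the block has norm $O_\prec(\delta\sqrt{l/n})$. The weights $g_i^{1/2}$ are at most $C\sqrt{n/l}$ on one of the intervals and at most $\eta^{-1/2}$ on the other. The weighted block is therefore $O_\prec(\delta/\sqrt\eta)$. There are $O(\log^2n)$ blocks, which proves \eqref{eq:P}.

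\subsection{Control of the normalization}

Let $\T=\dg(\W)-\I$, so that $\|\T\|\prec n^{-1/2}$. We first show that
\begin{equation}\label{eq:Tij}
\u_i^*\T\u_j\prec1/n .
\end{equation}
Given the eigenvalues, let $\A=\mathrm{diag}(\lambda_i-1)$. Then $\u_i^*\T\u_j=\sum_m\bar U_{mi}U_{mj}(\U\A\U^*)_{mm}$. Its mean over $\U$ is $\mathbf 1_{i=j}(\Tr\A+A_{ii})/(M+1)$. This is $O_\prec(1/n)$ because $\Tr\A=\|\X\|_F^2-M\prec1$. Its gradient in $\U$ has norm at most $C(\|\T\|+\|\A\|\max_m|U_{mi}|)$, whose $L^r$ norms are all $O_\prec(n^{-1/2})$. Lemma~\ref{lem:haar}(i) gives \eqref{eq:Tij}.

Write $\G=\G_1+\G_2$, where $\G_1$ retains the indices $i\le n^{3/4}$. By \eqref{eq:g} and \eqref{eq:Tij},
\[
\|\G^{1/2}\T\G^{1/2}\|\le2\|\G_1^{1/2}\T\G^{1/2}\|_F+\|\G_2\|\|\T\|\prec\frac{\sqrt{\Tr\G_1\Tr\G}}n+n^{-1/4}.
\]
Hence $\G^{1/2}\T\G^{1/2}$ is negligible.

Now let $\Y^0=\X+\Deb+\R$. Taking $\e=\e'$ in the canonical basis in \eqref{eq:bil1} and \eqref{eq:bil2}, and using $\|\Deb\|\prec\delta$, we get $\|\Y^0_m\|^2=W_{mm}+O_\prec(n^{-1}+\delta^2)$. The row $\Y^0_m$ is Gaussian with covariance of norm $O(1/n)$, and it is independent of $\Sib$. Hence $\Y_m^0\Sib_m^*\prec n^{-1/2}\|\Sib_m\|$, and so $2|\Y_m^0\Sib_m^*|\le\|\Sib_m\|^2+O_\prec(1/n)$. It follows that, w.o.p.,
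\begin{equation}\label{eq:D}
\T-N^{-\epsilon/2}\eta\I\ \le\ \D-\I\ \le\ \T+2\,\mathrm{diag}(\|\Sib_m\|^2)+N^{-\epsilon/2}\eta\I .
\end{equation}

\subsection{Control of the signal and conclusion}

The bound \eqref{eq:g} shows that the indices $i\le\omega n$ contribute $O(\omega^{1/3})+o(1)$ to $\Tr\G/M$. Lemma~\ref{lem:rig} then shows that $\Tr\G/M$ converges to the Stieltjes transform of the Marchenko--Pastur law at its right edge, up to sign. That is, w.o.p.,
\[
\frac{\Tr\G}M=\frac1{\sqrt c(1+\sqrt c)}+o(1),\qquad\frac{\Tr\W\G}n=\frac{z\Tr\G-M}n=\sqrt c+o(1).
\]
Let $\A_1=\G^{1/2}\h$ and $\A_2=\G^{1/2}\X\E^*$. We have $\|\G\|_F/n\le C(n\eta)^{-1/2}$. Lemma~\ref{lem:haar}, applied to $\U$ for the first matrix below and to $\O$ for the other two, shows that
\[
\A_1^*\A_1-\frac{\Tr\G}M\h^*\h,\qquad\A_2^*\A_2-\frac{\Tr\W\G}n\E\E^*,\qquad\A_1^*\A_2
\]
are $O_\prec((n\eta)^{-1/2})$, hence negligible.

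Choose $\gamma_+<\sqrt c$ larger than $\limsup\max\gamma$, and put $a=\gamma_+/(\sqrt c(1+\sqrt c))$. The Gram matrix of $[a^{-1/2}\A_1,\ c^{-1/4}\A_2]$ is at most $(1+o(1))\I$. Therefore $a^{-1}\A_1\A_1^*+c^{-1/2}\A_2\A_2^*\le(1+o(1))\I$.

Since $a(1+\sqrt c)<1$, there is $s<1$ with $a(1+\sqrt c/s)\le s$. By \eqref{eq:P}, w.o.p.,
\begin{align*}
\G^{1/2}(\Y\Y^*-\W)\G^{1/2}&=\A_1\A_1^*+\A_1\A_2^*+\A_2\A_1^*+o(1)\\
&\le\Big(1+\frac{\sqrt c}s\Big)\A_1\A_1^*+\frac s{\sqrt c}\A_2\A_2^*+o(1)\ \le\ (s+o(1))\I .
\end{align*}
With the lower bound in \eqref{eq:D}, this gives $\G^{1/2}(z\D-\Y\Y^*)\G^{1/2}\ge(1-s-o(1))\I>0$. By \eqref{eq:rayleigh}, $\lambda_1(\hat\C(\nu))\le\lambda_1+\eta$.

For the opposite bound, the matrix $\G^{1/2}(\Y\Y^*-\W)\G^{1/2}$ has bounded norm, so $\u_1^*\Y\Y^*\u_1\ge\lambda_1-C\eta$. Also $\sum_m|U_{m1}|^2\|\Sib_m\|^2\prec1/n$. Then \eqref{eq:Tij} and \eqref{eq:D} give $\u_1^*\D\u_1\le1+C\eta$. By \eqref{eq:rayleigh}, $\lambda_1(\hat\C(\nu))\ge\lambda_1-C\eta$. Since $\epsilon$ is arbitrary, a union bound over $\nu$ ends the proof.

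\section{Proof of Theorem \ref{th:wishart}}\label{app:wishart}

Let $(\zeb_j)_{j\in\mathbb Z}$ be i.i.d.\ $\Ncal_{\mathbb C^M}(0,\I)$, and let $\S_k=\sum_{j=k+1}^{k+n}\zeb_j\zeb_j^*$. Put $\mu=n\lambda_N^+$, $\sigma=n\sigma_N$ and $u=n\ell_N(t)=\mu+\sigma x$. Define
\[
\beta=\frac{2\sqrt x}\sigma,\qquad\theta=\frac{\mu\beta^2}n,\qquad p=\frac{e^{-\frac43x^{3/2}}}{16\pi x^{3/2}},\qquad R=\lfloor n/2\rfloor,\qquad q=R\theta p .
\]
Then $x\asymp(\log n)^{2/3}$, $\sigma\asymp n^{1/3}$ and $\theta\asymp xn^{-2/3}$. From \eqref{eq:thr},
\begin{equation}\label{eq:norm}
N\theta p=\frac{T_Ne^{-\frac43x^{3/2}}}{4\pi\sqrt x}\to e^{-t},\qquad\text{so that}\qquad q\to0,\quad p=o(q).
\end{equation}

In this appendix $m=\min(M,n)$. We write
\[
Y_k=\beta(\lambda_1(\S_k)-u),\qquad F_k^f=\sum_{i\le m}f\big(\beta(\lambda_i(\S_k)-u)\big).
\]
For fixed $\kappa$, we let $I_k^\kappa$ be the number of eigenvalues of $\S_k$ above $u_\kappa=u-\kappa/\beta$.

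Let $a=|M-n|$, and let $\varphi_j$ be the orthonormal Laguerre functions for the weight $y^ae^{-y}$. The nonzero eigenvalues $y_1,\dots,y_m$ of $\S_0$ have density $\det[\varphi_{i-1}(y_l)]^2/m!$. They form a determinantal process with intensity $\varrho=\sum_{i<m}\varphi_i^2$. Moreover,
\begin{equation}\label{eq:ode}
(y\varphi_j')'=(V-j)\varphi_j,\qquad V(y)=\frac y4+\frac{a^2}{4y}-\frac{a+1}2 .
\end{equation}

\subsection{One window}

\begin{lemma}\label{lem:tail}
If $x'\to\infty$ and $x'=O(\log n)$, then $\int_{\mu+\sigma x'}^\infty\varrho\sim e^{-\frac43x'^{3/2}}/(16\pi x'^{3/2})$.
\end{lemma}
\begin{IEEEproof}
Write $x$ for $x'$ and $y=\mu+\sigma x$. Let $f(z)=-yz+n\log z-M\log(1-z)$. We integrate the diagonal of the kernel in \cite[Prop.~2.1 and its proof]{BBP}, and obtain
\[
\int_y^\infty\varrho=\frac{-1}{(2\pi\irm)^2}\oint\!\!\oint\frac{e^{f(z)-f(w)}}{(z-w)^2}\,dw\,dz .
\]
Here $z$ encircles $1$, $w$ encircles $0$, and $\mathrm{Re}\,w<\mathrm{Re}\,z$. The formula is symmetric in $M$ and $n$.

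Let $z_0=\sqrt n/(\sqrt n+\sqrt M)$. Then $\mu=n/z_0^2=M/(1-z_0)^2$, and near $z_0$
\[
f(z_0+\zeta/\sigma)=f(z_0)-x\zeta+\zeta^3/3+O(|\zeta|^4/\sigma).
\]
Put $z_\pm=z_0\pm\sqrt x/\sigma$. We take the circles $z=1-(1-z_+)e^{\irm\phi}$ and $w=z_-e^{\irm\phi'}$. On them,
\[
\frac{d\,\mathrm{Re}f(z)}{d\cos\phi}=(1-z_+)\Big(y-\frac n{|z|^2}\Big),\qquad
-\frac{d\,\mathrm{Re}f(w)}{d\cos\phi'}=z_-\Big(y-\frac M{|1-w|^2}\Big).
\]
Since $|z|\ge z_+$ and $|1-w|\ge1-z_-$, both derivatives are at least $C^{-1}\sigma^2\sqrt x$. Also $|z-w|\ge2\sqrt x/\sigma$.

Parametrize the circles by arclengths $s/(\sigma x^{1/4})$ and $s'/(\sigma x^{1/4})$ from $z_\pm$, and divide the integrand by $\sigma^2e^{-\frac43x^{3/2}}/(4x)$. The result is dominated by $Ce^{-(s^2+s'^2)/C}$ and converges pointwise to $e^{-s^2-s'^2}$. The integral is thus equivalent to
\[
\frac1{4\pi^2}\cdot\frac\pi{\sigma^2\sqrt x}\cdot\frac{\sigma^2}{4x}e^{-\frac43x^{3/2}},
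\]
as claimed.
\end{IEEEproof}

In particular, $\Ebb I_0^\kappa\sim e^\kappa p$ for every real $\kappa$. By Hadamard's inequality, the $r$-th factorial moment of $I_0^\kappa$ is at most $(\Ebb I_0^\kappa)^r$. Hence
\begin{equation}\label{eq:mom}
\Ebb(I_0^\kappa)^r=O(p)\quad(r\ge1),\qquad\Ebb(I_0^\kappa-1)_+^2=O(p^2).
\end{equation}
For bounded continuous $f$ vanishing near $-\infty$, it follows that
\begin{equation}\label{eq:weak}
\Ebb F_0^f=p\int f(s)e^{-s}ds+o(p),\qquad\Ebb f(Y_0)=p\int f(s)e^{-s}ds+o(p).
\end{equation}

\begin{lemma}\label{lem:logder}
For fixed $\kappa>0$, $\ \int_{|y-u|\le\kappa/\beta}\sum_{i<m}(2\varphi_i'+\beta\varphi_i)^2\,dy=o(\beta^2p)$.
\end{lemma}
\begin{IEEEproof}
Let $\mu_-=(\sqrt n-\sqrt M)^2$, and note that $\sigma^3=\mu^2/\sqrt{Mn}$. For $i<m$ and $y=u+O(1/\beta)$,
\[
V(y)-i\ \ge\ \frac{(y-\mu)(y-\mu_-)}{4y}=(1+o(1))\frac{y\beta^2}4 .
\]
By \eqref{eq:ode}, $(y\varrho')'=2y\sum_{i<m}\varphi_i'^2+2\sum_{i<m}(V-i)\varphi_i^2$. Therefore
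\[
y\sum_{i<m}(2\varphi_i'+\beta\varphi_i)^2\le2(y\varrho')'+2\beta y\varrho'+o(1)\beta^2y\varrho .
\]
Integrate against $\omega(\beta(y-u))$, where $\omega\ge\mathbf 1_{[-\kappa,\kappa]}$ is smooth and compactly supported. After integration by parts, \eqref{eq:weak} shows that the right side gives $2u\beta^2p\big(\int(\omega''-\omega')e^{-s}ds+o(1)\big)$. The last integral is zero.
\end{IEEEproof}

\subsection{Two windows}

For a function $F$ of the spectrum, let $P_kF=\Ebb[F(\S_k)\mid\text{spectrum of }\S_0]$. This operator is self-adjoint, because $(\S_0,\S_k)$ is exchangeable. For bounded $\psi$, write $\psi_{ij}=\int\psi\varphi_i\varphi_j$.

\begin{lemma}\label{lem:spec}
There are orthonormal centered functions $\Psi_{ij}$ of the spectrum, indexed by $0\le i<m\le j$, such that for all bounded $\psi$
\[
\sum_{l}\psi(y_l)=\int\psi\varrho+\sum_{i<m\le j}\psi_{ij}\Psi_{ij}.
\]
They satisfy $P_k\Psi_{ij}=\rho_{ij}(k)\Psi_{ij}$, where
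\[
1-\rho_{ij}(1)=\frac{j-i}{n+j-m},\qquad0\le\rho_{ij}(k)\le\rho_{ij}(1)^k .
\]
\end{lemma}
\begin{IEEEproof}
For a partition $\pi$ with at most $m$ parts, let $\Psi_\pi=\det[\varphi_{\pi_i+m-i}(y_l)]/\det[\varphi_{m-i}(y_l)]$. These symmetric polynomials are orthonormal. Each is a nonzero multiple of the Schur polynomial $s_\pi$, plus terms of lower degree. So $\Psi_\pi$ is orthogonal to all symmetric polynomials of degree less than $|\pi|$.

Multiplying the denominator by $\sum_l\psi(y_l)$ gives the sum over $i<m$ of the determinants in which $\varphi_i$ is replaced by $\psi\varphi_i$. Expanding $\psi\varphi_i$ in the basis $(\varphi_j)$ proves the first formula. Here $\Psi_{ij}=\pm\Psi_\pi$ for the hook $\pi=(j-m+1,1^{m-1-i})$.

Let $k<n$, and write $\S_0=\X\X^*$ with $\X=(\zeb_1,\dots,\zeb_n)$. Let $\Pib$ be the coordinate projection on the $n-k$ columns shared with $\S_k$. Then $\Ebb[s_\pi(\S_k)\mid\X]$ equals $s_\pi(\X\Pib\X^*)$ plus a polynomial of lower degree in $\X,\bar\X$. Conditioning on the spectrum averages over left and right unitary rotations of $\X$. We use the character identity and the hook-content formula \cite{Mac}:
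\[
\int s_\pi(\A\O\Pib\O^*)\,d\O=s_\pi(\A)\frac{s_\pi(1^{n-k})}{s_\pi(1^n)},\qquad
\frac{s_\pi(1^{n-k})}{s_\pi(1^n)}=\prod_{(r,s)\in\pi}\frac{n-k+s-r}{n+s-r}=:\rho_\pi(k).
\]
They show that $P_ks_\pi-\rho_\pi(k)s_\pi$ has lower degree. So $P_k$ does not raise degrees. By self-adjointness, $P_k\Psi_\pi-\rho_\pi(k)\Psi_\pi$ is orthogonal to all polynomials of lower degree, and it must vanish.

For the hook, $\rho_\pi(k+1)/\rho_\pi(k)=1-(j-i)/(n-k+j-m)$ until $\rho_\pi$ reaches zero, after which it stays zero. This gives the bounds. For $k\ge n$ the windows are independent.
\end{IEEEproof}

\begin{lemma}\label{lem:covsum}
Let $\Gamma_\kappa(k)=\Cov(I_0^\kappa,I_k^\kappa)$. Then $\Gamma_\kappa(k)\ge0$. With $C$ independent of $\kappa$,
\[
\theta\sum_{k\ge0}\Gamma_\kappa(k)\le Ce^\kappa p+o(p),\qquad\theta^2\sum_{k\ge0}k\Gamma_\kappa(k)=o(q).
\]
\end{lemma}
\begin{IEEEproof}
Take $\psi=\mathbf 1_{(u_\kappa,\infty)}$. Then $\Gamma_\kappa(k)=\sum\rho_{ij}(k)\psi_{ij}^2$, and $\sum\psi_{ij}^2\le\Ebb I_0^\kappa$ by Bessel's inequality. By Lemma~\ref{lem:spec},
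\[
\sum_k\rho_{ij}(k)\le1+\frac n{j-i},\qquad\sum_kk\rho_{ij}(k)\le\Big(1+\frac n{j-i}\Big)^2 .
\]
For an integer $l$, the Cauchy--Schwarz inequality gives
\[
\Sigma(l):=\sum_{i<m\le j<m+l}\psi_{ij}^2\ \le\ \Ebb I_0^\kappa\int_{u_\kappa}^\infty\sum_{j<m+l}\varphi_j^2 .
\]
The last integral is given by Lemma~\ref{lem:tail} for the dimensions $(M+l,n+l)$, with $x'=x-\kappa/(2\sqrt x)-O(l/\sigma)$. Take $l_1=\lceil1/\beta\rceil$ and $l_2=\lceil c_0\sigma x\rceil$, where $c_0$ is a small constant independent of $\kappa$. Then $\Sigma(l_1)=O(p^2)$. For $l_2$ we have $x'\ge x/2$, so $\Sigma(l_2)=O(pe^{-x^{3/2}/3})$.

Splitting the sum over $j-m$ at $l_1$ and $l_2$, we obtain
\[
\theta\sum_k\Gamma_\kappa(k)\le C\theta n\big(\Sigma(l_1)+\beta\Sigma(l_2)\big)+\theta(1+n/l_2)\Ebb I_0^\kappa .
\]
Now $\theta np\asymp q\to0$, $\theta n\beta\asymp x^{3/2}$ and $\theta n/l_2\asymp1$. This proves the first bound. Splitting at $l_1$ only, the second sum is $O\big(\theta^2n^2(p^2+\beta^2p)\big)=O(q^2+qx^2n^{-1/3})$.
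\end{IEEEproof}

\subsection{A Dynkin formula}

For $0\le k\le R$, let $\mathcal F_k$ be generated by $\zeb_1,\dots,\zeb_k$, by $\zeb_{n+1},\dots,\zeb_{n+k}$, and by the \emph{unordered} set $\{\zeb_{k+1},\dots,\zeb_n\}$. This is a filtration to which $\S_k$ is adapted. Given $\mathcal F_k$, the next vector to leave the window is uniform in the unordered set, and the next vector to enter is independent.

Call $\chi$ a \emph{test function} if it is smooth, nonnegative, zero near $-\infty$ and constant near $+\infty$. Put $\Lcal\chi=\chi''-\chi'$.

\begin{lemma}\label{lem:dynkin}
For a test function $\chi$, uniformly over stopping times $\tau\le\tau'\le R$,
\[
\Ebb[\chi(Y_{\tau'})-\chi(Y_\tau)]=\theta\,\Ebb\sum_{\tau\le k<\tau'}\Lcal\chi(Y_k)+o(q).
\]
\end{lemma}
\begin{IEEEproof}
\emph{Step 1: increments.} Let $f$ be Lipschitz and zero on $(-\infty,-\kappa]$. Let $\Pib$ be the spectral projection of $\S_0$ on $(u_\kappa,\infty)$. Passing from $\S_0$ to $\S_0-\zeb_1\zeb_1^*$ lowers every eigenvalue. It therefore changes $F_0^f$ by at most
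\[
C\beta\big[\Tr(\S_0-u_\kappa)_+-\Tr(\S_0-\zeb_1\zeb_1^*-u_\kappa)_+\big]\le C\beta\,\zeb_1^*\Pib\zeb_1 .
\]
The last inequality uses $\Tr\A_+\ge\Tr\Pib\A$. The right singular vectors of $(\zeb_1,\dots,\zeb_n)$ are uniform and independent of the spectrum. So, given the spectrum, $\zeb_1^*\Pib\zeb_1$ has $L^4$ norm at most $CI_0^\kappa\lambda_1(\S_0)/n$. The same argument applies to $\S_1$ and $\zeb_{n+1}$. By \eqref{eq:mom} and the exponential tail of $\lambda_1(\S_0)/n$,
\begin{equation}\label{eq:incr}
\mathcal D(F^f):=\langle F^f,(1-P_1)F^f\rangle=\tfrac12\Ebb(F_1^f-F_0^f)^2=O(\theta p),\qquad\Ebb(F_1^f-F_0^f)^4=O(\theta^2p).
\end{equation}

\emph{Step 2: averaging the drift.} Let $F=F^\chi$, and let $D_k=\Ebb[F_{k+1}-F_k\mid\mathcal F_k]$ for $k<R$. If $E_j$ denotes integration over $\zeb_j$, then
\[
D_k=-\frac1{n-k}\sum_{j=k+1}^n(1-E_j)F_k .
\]
For $j\neq j'$ in this range, $\langle E_jF_k,F_k\rangle=\langle P_1F,F\rangle$ and $\langle E_jF_k,E_{j'}F_k\rangle=\langle P_2F,F\rangle$. Since $\rho_{ij}(2)\le\rho_{ij}(1)^2$,
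\[
\|D_k\|_2^2=\frac{\mathcal D(F)}{n-k}+\Big(1-\frac1{n-k}\Big)\langle F,(1-2P_1+P_2)F\rangle\le\frac2n\mathcal D(F)+\|(P_1-1)F\|_2^2 .
\]
The conditional mean of $D_k$ given the spectrum of $\S_k$ is $((P_1-1)F)(\S_k)$. The squared $L^2$ distance between the two is thus at most $2\mathcal D(F)/n=o(\theta^2p)$.

\emph{Step 3: computing the drift.} Let $\psi(y)=\chi(\beta(y-u))$ and $h(y)=\Lcal\chi(\beta(y-u))$. By \eqref{eq:ode} and integration by parts,
\[
-(j-i)\psi_{ij}=\int\varphi_j\Big\{\big[(y\psi')'-\beta y\psi'\big]\varphi_i+y\psi'(2\varphi_i'+\beta\varphi_i)\Big\}dy .
\]
The expression in square brackets is $n\theta(h+o(1))$, and it vanishes outside an interval $|y-u|\le\kappa/\beta$. By Lemma~\ref{lem:logder} and Bessel's inequality, $-(j-i)\psi_{ij}=n\theta(h_{ij}+r_{ij})$ with $\sum_{i<m\le j}r_{ij}^2=o(p)$. Lemma~\ref{lem:spec} then gives
\[
(P_1-1)F=\theta\sum_{i<m\le j}\Big(1-\frac{j-m}{n+j-m}\Big)(h_{ij}+r_{ij})\Psi_{ij}.
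\]
Applying \eqref{eq:incr} to $\Lcal\chi$, we have
\[
\sum\Big(\frac{j-m}{n+j-m}\Big)^2h_{ij}^2\le\mathcal D(F^{\Lcal\chi})=o(p).
\]
Also $\Ebb F^{\Lcal\chi}=o(p)$ by \eqref{eq:weak}, since $\int\Lcal\chi(s)e^{-s}ds=0$. With Step 2, the error $\mathcal E_k=D_k-\theta F_k^{\Lcal\chi}$ satisfies $\|\mathcal E_k\|_2=o(\theta\sqrt p)$. In particular $\|D_k\|_2=O(\theta\sqrt p)$.

\emph{Step 4: an $L^1$ bound.} Let $\chi$ vanish on $(-\infty,-\kappa]$. On the event $I_k^\kappa=0$ we have $\mathcal E_k=\Ebb[F_{k+1}\mid\mathcal F_k]\ge0$. By stationarity $\Ebb D_k=0$, so $\Ebb\mathcal E_k=o(\theta p)$. Hence, uniformly in $k<R$,
\[
\Ebb|\mathcal E_k|\le\Ebb\mathcal E_k+2\|\mathcal E_k\|_2\,\Pbb(I_k^\kappa\ge1)^{1/2}=o(\theta p).
\]
Optional stopping gives the lemma with $F_k^\chi$ and $F_k^{\Lcal\chi}$ in place of $\chi(Y_k)$ and $\Lcal\chi(Y_k)$.

\emph{Step 5: the other eigenvalues.} These two replacements have errors at most $C(I_k^\kappa-1)_+$. In the sum over $k$, the total error is $O(R\theta p^2)=o(q)$. It remains to show that $\Ebb(I_\tau^\kappa-1)_+=o(q)$ for any stopping time $\tau\le R$.

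Take now $F=F^{\chi_1}$, where $\chi_1\le1$ is a test function equal to $1$ on $[-\kappa,\infty)$. Let $H_k=(F_k-1)_+^2$, so that $H_k\ge(I_k^\kappa-1)_+$. We have
\[
H_{k+1}-H_k\le2(F_k-1)_+(F_{k+1}-F_k)+(F_{k+1}-F_k)^2\mathbf 1_{\{\max(F_k,F_{k+1})>1\}} .
\]
By \eqref{eq:mom}, $\|(F_k-1)_+\|_2=O(p)$ and $\Pbb(F_k>1)=O(p^2)$. We sum over $k<\tau$ and use the Cauchy--Schwarz inequality, Step 3 and \eqref{eq:incr}. This gives $\Ebb H_\tau=O(p^2+R\theta p^{3/2})=o(q)$.
\end{IEEEproof}

\subsection{Exceedances in one block}

Let $\tau$ be the first $k\in[0,R)$ with $Y_k>0$, and let $\tau=R$ if there is none. Put $A=\{\tau<R\}$ and $\Ncal^\kappa=\sum_{0\le k<R}I_k^\kappa$. We prove that
\begin{equation}\label{eq:block}
\Pbb(A)\sim q .
\end{equation}
Fix $\kappa>2$ and $\epsilon>0$. Choose a smooth function $g$, supported in $[-\kappa,\epsilon]$, which increases to $1$ on $[-\kappa,1-\kappa]$ with $g'\le2$, equals $1$ on $[1-\kappa,0]$, and decreases on $[0,\epsilon]$. The test function $\chi(y)=\int_{-\infty}^yg(s)e^sds$ satisfies
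\[
\Lcal\chi(y)=g'(y)e^y,\qquad\chi(0)\ge1-e^{1-\kappa},\qquad\chi\le e^\epsilon .
\]
By \eqref{eq:weak}, the positive and negative parts of $\Lcal\chi(Y_k)$ both have mean $p+o(p)$.

Lemma~\ref{lem:dynkin} between $0$ and $\tau$ gives
\[
(1-e^{1-\kappa})\Pbb(A)\le\Ebb\chi(Y_\tau)\le O(p)+R\theta p+o(q).
\]
Since $\kappa$ is arbitrary, $\Pbb(A)\le q+o(q)$.

We now apply Lemma~\ref{lem:dynkin} between $\tau$ and $R$. The negative part of $\Lcal\chi(Y_k)$ vanishes unless $Y_k>0$, which forces $k\ge\tau$. The positive part is at most $2e^{1-\kappa}I_k^\kappa$. Therefore
\[
e^\epsilon\Pbb(A)\ge\Ebb[\chi(Y_\tau)-\chi(Y_R)]\ge q-2e^{1-\kappa}\theta\,\Ebb[\Ncal^\kappa\mathbf 1_A]-o(q).
\]
By Lemma~\ref{lem:covsum}, $\theta^2\Ebb(\Ncal^\kappa)^2\le O(q^2)+2R\theta^2\sum_k\Gamma_\kappa(k)\le Ce^\kappa q+o(q)$. The Cauchy--Schwarz inequality and the upper bound on $\Pbb(A)$ then give $e^\epsilon\Pbb(A)\ge q(1-Ce^{-\kappa/2})-o(q)$. Letting $\kappa\to\infty$ and $\epsilon\to0$ proves \eqref{eq:block}.

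\subsection{Poisson approximation}

We first show that exceedances with a short sojourn are rare. Let $\chi\le1$ be a test function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Let $\tau'$ be the first $k\in[\tau,R]$ such that $Y_j>-1$ for at least $\epsilon/\theta$ indices $j\in[\tau,k)$, and let $\tau'=R$ if there is none. By Lemma~\ref{lem:dynkin},
\[
\Ebb[\chi(Y_\tau)-\chi(Y_{\tau'})]\le C(\epsilon+\theta)\Pbb(A)+o(q).
\]
The variable on the left is nonnegative. It equals $1$ on $A\cap\{\Ncal^1<\epsilon/\theta\}\cap\{Y_R\le-1\}$. Since $\Pbb(Y_R>-1)=o(q)$, we obtain
\[
\Pbb(A,\ \Ncal^1<\epsilon/\theta)\le C\epsilon q+o(q).
\]

Let $\tilde A$ and $\tilde\Ncal^1$ be the same objects for a disjoint block of $R$ consecutive indices. At most $k$ pairs of indices, one from each block, are at distance $k$. So Lemma~\ref{lem:covsum} gives $\theta^2\Ebb[\Ncal^1\tilde\Ncal^1]=O(q^2)+o(q)=o(q)$. By Markov's inequality,
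\[
\Pbb(A\cap\tilde A)\le2C\epsilon q+o(q)+\epsilon^{-2}\theta^2\Ebb[\Ncal^1\tilde\Ncal^1].
\]
Since $\epsilon$ is arbitrary, $\Pbb(A\cap\tilde A)=o(q)$, uniformly in the position of the second block.

Finally, divide $\Vcal_N$ into $\lfloor N/R\rfloor$ blocks of length $R$ and a shorter remainder. The remainder contains an exceedance with probability $O(q)\to0$. The exceedance event of a block is independent of the family of all other such events, once a bounded number of cyclic neighbours is removed. Since $n=o(N)$, two neighbouring blocks have the same joint law as in the sequence $(\S_k)$.

By \cite[Th.~1]{AGG}, the probability that no block contains an exceedance differs from $\exp(-\lfloor N/R\rfloor\Pbb(A))$ by at most the sum of $\Pbb(A)^2$ and $\Pbb(A\cap\tilde A)$ over neighbouring pairs. This sum is $(N/R)\,o(q)=o(1)$. Equations \eqref{eq:norm} and \eqref{eq:block} complete the proof.

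\section{Proof of Theorem \ref{th:main}(b)--(d)}\label{app:main}

\subsection{Proof of (b)}

Let $s$ be the common density. Choose $\nu\in\Vcal_N$ converging to a point where $s'\ne0$, and put $\delta=n/N$. Since $\alpha_0>3/4$, both $n^{-2/3}$ and $\delta/\sqrt n$ are smaller than $\delta^2$ by a power of $N$.

The rows of the data matrix are i.i.d. After rescaling, this matrix can be written $\Y=\X(\I+\Q)^{1/2}$, where $\X$ has i.i.d.\ $\Ncal_{\mathbb C}(0,1/n)$ entries and $\Q$ is Hermitian with $\Tr\Q=0$. Lemma~\ref{lem:cov} gives $\|\Q\|\prec\delta$. By \eqref{eq:fejer}, the variance of each entry of $\xib_{\v}(\nu_b)$ is $s(\nu_b)+O(N^{-1}\log N)$. The diagonal of $\Q$ therefore gives $\|\Q\|_F^2\ge C^{-1}n\delta^2$.

We use the notation of Appendix~\ref{app:edge} for this $\X$. Then $\Y\Y^*=\W+\F$, where $\F=\X\Q\X^*$ and $\|\F\|\prec\delta$. By Lemma~\ref{lem:haar}(ii), $\u_1^*\F\u_1$ and the diagonal entries of $\F$ are $O_\prec(\delta/\sqrt n)$.

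Let $\f$ be the projection of $\F\u_1$ on $\u_1^\perp$, and let $\v_1$ be the first right singular vector of $\X$. Then $\f=\sqrt{\lambda_1}\,\X\f'$, where $\f'$ is the projection of $\Q\v_1$ on $\v_1^\perp$. Since $\v_1$ is uniform on the sphere,
\[
\|\f'\|^2=\|\Q\|_F^2/n+O_\prec(\delta^2n^{-1/2}).
\]
Given $\v_1$ and the eigenvalues, the law of $\X^*\X$ is invariant under rotations of $\v_1^\perp$. Hence $\|\X\f'\|^2=(c+o(1))\|\f'\|^2$ w.o.p. It follows that $C^{-1}\delta^2\le\|\f\|^2\prec\delta^2$ w.o.p.

Take $\e=\u_1+\f/\lambda_1$. Using \eqref{eq:Tij} and $\|\T\|\prec n^{-1/2}$, we find
\begin{gather*}
\e^*(\W-\lambda_1\I)\e\ge-\frac{\|\f\|^2}{\lambda_1},\qquad
\e^*\F\e=\frac{2\|\f\|^2}{\lambda_1}+O_\prec\Big(\frac\delta{\sqrt n}+\delta^3\Big),\\
\e^*(\D-\I)\e\prec\frac1n+\frac\delta{\sqrt n}.
\end{gather*}
Thus $\e^*(\Y\Y^*-\lambda_1\D)\e\ge C^{-1}\delta^2$ and $\e^*\D\e=1+o(1)$, w.o.p. Part (b) follows from \eqref{eq:rayleigh}, since $\lambda_1-\lambda_N^+\prec n^{-2/3}$ and $\ell_N(t)-\lambda_N^+\prec n^{-2/3}$.

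\subsection{Proof of (c)}

We first show, under either hypothesis, that the pilot may be treated as independent of $\y_0,\dots,\y_{N-1}$. Let $\R_{\y}(k)$ be the autocovariance of $\y$. The cross-covariance of the two samples has squared Frobenius norm at most
\[
\sum_{k>L}k\|\R_{\y}(k)\|_F^2\le\frac1L\sum_kk^2\|\R_{\y}(k)\|_F^2\le\frac{CM}L\to0,
\]
by Parseval's identity and Assumption~\ref{as:spec}. Both samples have covariance at least $C^{-1}\I$. So the whitened cross-covariance $\boldsymbol\Theta$ satisfies $\|\boldsymbol\Theta\|_F\to0$. The Kullback--Leibler divergence between the joint law and the product of the marginals is $-\log\det(\I-\boldsymbol\Theta\boldsymbol\Theta^*)$, which tends to zero. By Pinsker's inequality, we may work under the product law.

Lemma~\ref{lem:cov}, applied to the pilot, and the concentration of Gaussian quadratic forms give
\[
\max_m\max_{\nu\in\Vcal_N}\big|\hat s_m(\nu)-[\S_{\y}(\nu)]_{mm}\big|\prec N^{-1/3}.
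\]
Fix a small $\epsilon>0$, and condition on a pilot for which this error is at most $N^{\epsilon-1/3}$. The weights are then deterministic and satisfy Assumption~\ref{as:w}, with constants that do not depend on the pilot. We have $\delta_N=O(N^{\epsilon-1/3})$ under $\Hcal_0$, and $\delta_N=O(N^{\epsilon-1/3}+B/N)$ in general.

For $\epsilon<(1-\alpha)/3$, the quantity $N^{2\epsilon-2/3}$ is smaller than $B^{-2/3}$ by a power of $N$. Theorems \ref{th:edge} and \ref{th:wishart} now give (c), exactly as in the proof of (a).

\subsection{Proof of (d)}

By the previous subsection, Theorem~\ref{th:norm} applies to both statistics. Fix $\gamma'>\sqrt c$ and $\nu\in\Vcal_N$ such that $\lambda_1(\C_{\y}(\nu))\ge1+\gamma'$ for large $N$. We have $\C_{\y}\ge\D_0:=\dg(\S_{\y})^{-1}\S_{\v}$, with $\D_0\le\I$ and $\Tr(\I-\D_0)\le C$. So at most $C/\epsilon$ eigenvalues of $\C_{\y}(\nu)$ are below $1-\epsilon$.

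Hence $\C_{\y}(\nu)\ge(1-\epsilon)\Xib'$, where $\Xib'$ has one eigenvalue $1+\gamma'$, a bounded number of zero eigenvalues, and all others equal to $1$. By \cite{BS}, in probability,
\[
\lambda_1(\Z^*\Xib'\Z)\to(1+\gamma')(1+c/\gamma')>(1+\sqrt c)^2 .
\]
Since $\lambda_1(\C_{\y}^{1/2}\Z\Z^*\C_{\y}^{1/2})=\lambda_1(\Z^*\C_{\y}\Z)$ and $\ell_N(t)\to(1+\sqrt c)^2$, it suffices to take $\epsilon$ small.

\end{document}
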